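\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Bord}{\mathrm{Bord}}
\newcommand{\Cob}{\mathrm{Cob}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sq}{\mathrm{Sq}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fr}{Fr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\cC{\mathcal C}
\def\cM{\mathcal M}
\def\cZ{\mathcal Z}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}

\begin{document}

\title[Tori Detect Invertibility of Unextended Field Theories]{Tori Detect Invertibility of \\ Unextended Topological Field Theories}
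\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a $d$-dimensional topological field theory in the sense of Atiyah and Segal, with values in any symmetric monoidal category, is invertible as soon as its value on the $(d-1)$-torus is invertible. This answers a question of Jian, which Schommer-Pries had answered for theories that extend to codimension two. The result holds for every tangential structure when $d\geq 3$. When $d=2$ it holds exactly for the spherophilic structures, which proves a conjecture of Schommer-Pries. For oriented theories, a product of spheres can replace the torus if and only if none of its Betti numbers vanishes.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Summary of results}
An oriented topological field theory in the sense of Atiyah and Segal \cite{Atiyah} is a symmetric monoidal functor
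\[
	\cZ:\Cob_d\to\Vect
\]
out of the category of closed oriented $(d-1)$-manifolds and their bordisms. It is \emph{invertible} if all of its state spaces are lines and all bordisms act by isomorphisms. This is a condition on infinitely many manifolds, and one would like to test it on a few. Jian \cite{Jian} asked whether all state spaces must be one-dimensional once those of the sphere $S^{d-1}$ and the torus $T^{d-1}$ are.

Schommer-Pries \cite{SP} proved that the torus alone suffices, provided that $\cZ$ also assigns values to manifolds of dimension $d-2$. His argument needs these values, because it treats a handle as a 2-morphism. Jian's question makes no such assumption, and we show here that none is needed.

We work in the generality of \cite{SP}. Let $\xi:X\to BO(d)$ be a tangential structure. For $1\leq n\leq d$ let $\Bord^{\xi}_{d;n}$ be the symmetric monoidal $(\infty,n)$-category of bordisms with $\xi$-structure whose objects have dimension $d-n$. The unextended case is $n=1$. A theory is invertible if all of its values are invertible objects and morphisms. Each $x\in X$ turns framings into $\xi$-structures, and we write $x_*T^{d-1}$ for the torus with the structure induced by the bounding framing on one circle and the Lie framing on the others. When $d=2$, the structure is called \emph{spherophilic} if $S^2$ admits a $\xi$-structure over every component of $X$.

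\begin{theorem*}[Th.~\ref{thm:main}]
Fix $d\geq2$, $1\leq n\leq d$, and a tangential structure $\xi:X\to BO(d)$. The following are equivalent.
\begin{enumerate}
\item Either $d\geq3$ or $\xi$ is spherophilic.
\item For every symmetric monoidal $(\infty,n)$-category $\cC$, a theory $\cZ:\Bord^\xi_{d;n}\to\cC$ is invertible whenever $\cZ(x_*T^{d-1})$ is invertible for all $[x]\in\pi_0X$.
\end{enumerate}
\end{theorem*}

The implication $(1)\Rightarrow(2)$ for $n\geq2$ is the main theorem of Schommer-Pries \cite[Th.~11.1]{SP}, and we do not reprove it.\footnote{Statement numbers refer to the arXiv version of \cite{SP}.} The case $n=1$ and the converse are new. The first gives a positive answer to Jian's question in every dimension, with no hypothesis on the sphere. The second, applied to 2-framings with $n=2$, proves \cite[Conj.~8.6]{SP}. In our counterexamples \emph{every} closed 1-manifold has an invertible value, and for $n=1$ the target can be taken to be $\Vect$.

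\subsection{Other test manifolds}
It is natural to ask what is special about the torus. Say that a family $\cM$ of closed connected oriented $(d-1)$-manifolds \emph{detects invertibility} if an unextended oriented theory, with any target, is invertible whenever its values on all members of $\cM$ are invertible.

\begin{theorem*}[Th.~\ref{thm:spheres}]
A family of connected sums of products of spheres detects invertibility if and only if for each $0\leq k\leq d-1$ some member has non-zero $k$-th Betti number.
\end{theorem*}

For example, $S^1\times S^2\times S^4\times\dots\times S^{2^{r-1}}$ detects invertibility in dimension $d=2^r$, and in dimension three a surface does so exactly when its genus is positive. We also show that a manifold which detects invertibility must embed in $\R^d$ (Prop.~\ref{pro:embed}), and deduce a second classification.

\begin{theorem*}[Th.~\ref{thm:parallel}]
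Let $M$ be a closed connected oriented manifold of dimension $m\geq1$, and let $d\geq4m$. Then $M\times T^{d-1-m}$ detects invertibility if and only if $M$ is stably parallelizable.
\end{theorem*}

We do not classify all manifolds that detect invertibility. The obvious guess, that they are the hypersurfaces of $\R^d$ with no vanishing Betti number, is false (Example~\ref{ex:steenrod}).

\subsection{Earlier work}
Besides \cite{SP}, the closest results are unpublished criteria of Freed and Teleman, recorded in \cite[\S1.1]{SP} and \cite{Freed}. They state that a fully extended oriented theory is invertible if either
\begin{enumerate}
\item[(FT1)] its value on $S^m$ is invertible for some $m\leq d/2$; or
\item[(FT2)] its values on $S^d$ and on all $S^k\times S^{d-1-k}$ are invertible.
\end{enumerate}
Theorem~\ref{thm:spheres} is a common generalization of these criteria and the oriented torus criterion, and it accounts for the bound $d/2$ (Cor.~\ref{cor:FT}). The last step of its proof is an unextended form of (FT2). That step cuts $S^d$ along $S^k\times S^{d-1-k}$ to control surgeries, an idea used for invertible theories by Freed--Moore \cite{FM} and Yonekura \cite{Yonekura}. From \cite{SP} we take Lemma~\ref{lem:two} and the plan of inducting on dimension by reduction along a circle. Round handles are due to Asimov \cite{Asimov}. For invertibility criteria of a different, algebraic kind see \cite{BJSS}.

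The proofs rest on two geometric observations about retracts. First, $S^k\times S^{d-1-k}$ is a retract of $T^{d-1}$ in the oriented bordism category. Second, a handle attachment of index at most $d-2$ is a retract of a round handle attachment, whatever its tangential structure. Up to duality the only handle missed by the second observation is the 1-handle of a surface, and this is the source of the exception in dimension two.

\subsection{Overview}
\begin{itemize}
\item Sections~\ref{sec:cat} and~\ref{sec:first} contain the categorical lemmas, our conventions, and a way of inverting a bordism locally.
\item Section~\ref{sec:oriented} treats oriented theories. A reader interested only in Jian's question can stop there.
\item Section~\ref{sec:two} settles dimension two, in both directions.
\item Section~\ref{sec:general} proves the main theorem for general tangential structures.
\item Section~\ref{sec:which} concerns test manifolds other than products of spheres.
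\end{itemize}

\section{Categorical observations}\label{sec:cat}

Let $\cC$ be a symmetric monoidal category. The monoid $\End(1)$ of \emph{scalars} acts on all morphisms, compatibly with composition. If $a$ is an invertible object then $a\otimes(-)$ is an equivalence, so $e\mapsto e\cdot\id_a$ is a bijection $\End(1)\to\End(a)$.

\begin{lemma}[{\cite[Lem.~2.1]{SP}}]\label{lem:two}
Let $f:a\to b$ and $g:b\to c$ be morphisms between invertible objects. If $gf$ is an isomorphism, then so are $f$ and $g$.
\end{lemma}

\begin{proof}
We may assume that $c=a$ and $gf=\id_a$. Write $fg=e\cdot\id_b$. Then $e\cdot\id_a=g(fg)f=\id_a$, so $e=1$.
\end{proof}

\begin{lemma}\label{lem:sandwich}
Let $f:a\to b$ and $g:b\to c$ be morphisms, and suppose that $g$ has a left inverse. Then $f$ and $g$ are isomorphisms in each of the following cases:
\begin{enumerate}
\item $gf$ is an isomorphism;
\item $f$ has a left inverse, and the objects $a$ and $c$ are invertible.
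\end{enumerate}
\end{lemma}

\begin{proof}
In case (1), $g$ also has a right inverse. So it is an isomorphism, and hence so is $f$. In case (2), $gf:a\to c$ has a left inverse, so it is an isomorphism by Lemma~\ref{lem:two}, and we are in case (1).
\end{proof}

\section{First observations about bordisms}\label{sec:first}

\subsection{Conventions}
Manifolds are smooth and $d\geq2$. Let $E\to X$ be the vector bundle classified by $\xi$. We use the usual description of a $\xi$-structure on a $d$-manifold $W$ as a bundle map $TW\to E$ which is an isomorphism on fibers. A closed $(d-1)$-manifold $N$ is structured by such a map on $\R\oplus TN$, where $\R$ is the direction of time. Let $\Cob^\xi_d$ be the homotopy category of $\Bord^\xi_{d;1}$. Its morphisms are bordisms up to diffeomorphism and homotopy of structures, both relative to the boundary. Invertibility can be checked on homotopy categories. So, unless we say otherwise, a \emph{theory} is a symmetric monoidal functor $\cZ:\Cob_d^\xi\to\cC$ to an ordinary symmetric monoidal category.

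We use three standard facts.
\begin{enumerate}
\item[(a)] A \emph{cylinder}, meaning $N\times I$ with any structure, is an isomorphism. Thus changing the structure of a bordism $W$ by a homotopy, even on the boundary, does not affect whether $\cZ(W)$ is an isomorphism.
\item[(b)] Every object $N$ has a dual $N^\vee$, and the evaluation and coevaluation are bent cylinders. The transpose of $W:N\to N'$ is the same manifold read as a bordism $N'^\vee\to N^\vee$. Transposition exchanges handles of index $j$ and $d-j$, and it exchanges left and right inverses.
\item[(c)] Every bordism is a composite of cylinders and attachments of single handles. So $\cZ$ is invertible once it sends every handle attachment to an isomorphism. Indeed, all evaluations and coevaluations then become isomorphisms, so all objects become invertible.
\end{enumerate}

A point $x\in X$ and a basis of $E_x$ determine a functor $x_*:\Cob_d^{\mathrm{fr}}\to\Cob_d^\xi$ on framed bordisms. A $\xi$-structure on a $d$-disk is homotopic to the image of the Euclidean framing under some $x_*$.

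\subsection{Framings of the torus}\label{sec:framings}
Write $T^{d-1}=(\R/2\pi\Z)^{d-1}$. The Lie framing identifies framings of $\R\oplus TT^{d-1}$ with maps $T^{d-1}\to GL_d(\R)$. Let $R(t)$ be the rotation of the first two coordinates of $\R^d$ through the angle $t$. We call a framing \emph{standard} if it is homotopic to
\[
	t\longmapsto R(\langle a,t\rangle)\,g
\]
for a primitive vector $a\in\Z^{d-1}$ and a constant $g\in GL_d(\R)$. The framing in the main theorem is standard, with $a=(1,0,\dots,0)$.

If $d=2$, the standard circles are the outgoing and the incoming boundary of a framed disk, and these are dual. If $d\geq3$, then each component of $GL_d(\R)$ has fundamental group $\Z/2$, so $R$ may be replaced by any non-contractible loop. Moreover, all standard tori are then isomorphic. To see this, note that pulling back along $A\in GL_{d-1}(\Z)$ replaces $a$ by $A^Ta$ and multiplies $\det g$ by $\det A$. This group is transitive on primitive vectors, and its stabilizers contain elements of determinant $-1$.

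In all dimensions, therefore, the invertibility of $\cZ(x_*T^{d-1})$ depends only on the component of $x$. It does not depend on the basis of $E_x$ or on the standard framing.

\subsection{Patches}
An unextended theory assigns nothing to a manifold with corners. It can still compare two such manifolds, by rounding their corners.

A \emph{patch} $H$ from $B$ to $B'$ is a compact $d$-manifold with corners, with
\[
	\partial H=B\cup(\partial B\times I)\cup B',
\]
and with a $\xi$-structure that is constant in $I$ along the \emph{side} $\partial B\times I$. Along $\partial H$ there is a time direction $\nu$. It points inward on $B$, outward on $B'$, and along $I$ on the side. Patches compose by stacking. If $B\subseteq N$ is a structured submanifold of codimension zero, we \emph{attach} $H$ to $N$ by replacing $B\times I\subseteq N\times I$ with $H$. For instance, a $j$-handle $D^j\times D^{d-j}$ is a patch from $S^{j-1}\times D^{d-j}$ to $D^j\times S^{d-j-1}$, after its corner is opened up into a side.

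\begin{remark}\label{rmk:normal}
Suppose that the underlying manifold of a $\xi$-bordism $W$ is obtained by attaching $H$. Choose any structure on $H$ which is constant along the side and homotopic to the one inherited from $W$. Then $W$ is the attachment of this patch, up to composing with cylinders. Indeed, we can extend the homotopy over $W$, and then make the structure constant in $I$ on the complement of $H$. The last step is possible because $\overline{N\setminus B}\times I$ deformation retracts to the union of its bottom and its side.
\end{remark}

\begin{lemma}\label{lem:reverse}
Let $H:B\to B'$ and $H':B'\to B$ be patches. Round corners to regard $P=B\times I$ and $P'=H'\circ H$ as bordisms $\emptyset\to\partial P$. If $\cZ(P)$ and $\cZ(P')$ are isomorphisms, then $\cZ(W)$ has a left inverse for every attachment $W$ of $H$.
\end{lemma}

\begin{proof}
Let $W:N\to N'$, and let $W':N'\to N$ be the attachment of $H'$. Then $W'\circ W$ arises from $N\times I$ by replacing a copy of $P$ with $P'$. After adding collars we may take this copy to lie in the interior. Its complement is a bordism $V:N\sqcup\partial P\to N$ with
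\[
	\id_N=V\circ(\id_N\sqcup P),\qquad W'\circ W=V\circ(\id_N\sqcup P').
\]
Hence $\cZ(W')\cZ(W)=e\cdot\id$ for the invertible scalar $e=\cZ(P)^{-1}\cZ(P')$.
\end{proof}

To construct $H'$ we will read $H$ backwards. Fix a metric which is a product near $\partial H$, and write $\rho_s$ for the reflection in a non-zero vector $s$. If $\theta$ is the structure on $H$, then any structure which agrees with $\theta\circ\rho_\nu$ along $\partial H$ makes the same manifold into a patch $B'\to B$. For orientations, the opposite orientation always does this.

\section{The oriented case and products of spheres}\label{sec:oriented}

In this section theories are oriented. The objects $\cZ(M)$ and $\cZ(\overline M)$ are dual, so one is invertible if and only if the other is. Spheres that occur as factors of a connected manifold have positive dimension.

\begin{definition}
Let $M$ and $N$ be closed connected orientable manifolds of the same positive dimension. We say that $M$ \emph{dominates} $N$ if $M$ embeds in $N\times(0,1)$ so as to separate the two ends.
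\end{definition}

In dimension $d-1$, cutting $N\times I$ along $M$ factors $\id_N$ through $M$ or $\overline M$. So if $M$ dominates $N$ and $\cZ(M)$ is invertible, then $\cZ(N)$ is a retract of an invertible object. Domination is transitive, and it is preserved by taking the product with a closed connected orientable manifold.

\begin{lemma}\label{lem:dominate}
\leavevmode
\begin{enumerate}
\item A closed connected hypersurface $K\subset\R^{k+1}$ dominates $S^k$.
\item A product of spheres of dimension $k$ embeds in $\R^{k+1}$.
\item If $K$ and $L$ are products of spheres of dimensions $k$ and $l$, then $K\times L$ dominates $S^k\times S^l$.
\item If $M'$ has dimension $k$ and embeds in $\R^{k+1}$, then $M\#M'$ dominates $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), put the origin inside $K$ and use $\R^{k+1}\setminus0\cong S^k\times(0,1)$. For (2), if $K\times\R\subset\R^{k+1}$ then $K\times S^a\subset K\times\R^{a+1}\subset\R^{k+a+1}$. For (3), by (1) and (2) the manifold $K\times L$ dominates $K\times S^l$, which dominates $S^k\times S^l$. For (4), place $M'$, or its mirror image as the orientations require, in a small ball in $M\times(\frac12,1)$. Then join it to $M\times\{\frac12\}$ by a tube.
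\end{proof}

\begin{proposition}\label{pro:criterion}
Suppose that $\cZ(M)$ is invertible for some closed connected hypersurface $M\subset\R^d$. Suppose also that $\cZ(S^k\times S^{d-1-k})$ is a retract of an invertible object for each $0<k<d-1$. Then $\cZ$ is invertible.
\end{proposition}

\begin{proof}
Consider the disk $D:\emptyset\to S^{d-1}$. Deleting a ball from $M\times I$ gives a bordism $S^{d-1}\sqcup M\to M$ which is left inverse to $D\sqcup\id_M$. Since $\cZ(M)$ is invertible, $\cZ(D):1\to\cZ(S^{d-1})$ has a left inverse. Since $M$ dominates $S^{d-1}$, the object $\cZ(S^{d-1})$ is a retract of an invertible object. By Lemma~\ref{lem:sandwich}(2), $\cZ(D)$ is an isomorphism. So is its transpose, and therefore $\cZ(S^{d-1})$ and $\cZ(S^d)$ are invertible.

Let $k+l=d-1$ with $k,l\geq0$. We claim that $\cZ(S^k\times S^l)$ is invertible. If $k$ or $l$ is zero, this manifold consists of two spheres. Otherwise it dominates $S^{d-1}$, by Lemma~\ref{lem:dominate}(1) and (2). Its value then has the invertible object $\cZ(S^{d-1})$ as a retract and is itself a retract of an invertible object, so Lemma~\ref{lem:sandwich}(2) applies.

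Now apply Lemma~\ref{lem:two} to the decomposition
\[
	S^d=(S^k\times D^{l+1})\cup_{S^k\times S^l}(D^{k+1}\times S^l).
\]
It shows that each piece, with either orientation and read as a bordism out of $\emptyset$, is sent to an isomorphism.

Finally, let $H$ be a $j$-handle and let $H'$ be $H$ read backwards, with the opposite orientation. In the notation of Lemma~\ref{lem:reverse},
\[
	P=S^{j-1}\times D^{d-j+1},\qquad P'=D^j\times S^{d-j}.
\]
For $j\geq1$ these are the two pieces above with $k=j-1$. For $j=0$ they are $\emptyset$ and $S^d$. So the value of every handle attachment has a left inverse. By transposition it also has a right inverse, and $\cZ$ is invertible.
\end{proof}

For the converse we use the finite homotopy theories of Quinn \cite{Quinn}. Let $Y$ be a space with finitely many components and finitely many non-trivial homotopy groups, all finite. Then in each dimension there is a theory $\cZ_Y$, valued in $\Vect_\C$, such that $\cZ_Y(N)$ has the set of homotopy classes $[N,Y]$ as a basis.

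\begin{theorem}\label{thm:spheres}
Let $\cM$ be a family of $(d-1)$-manifolds, each a connected sum of one or more products of spheres. The following are equivalent.
\begin{enumerate}
\item $\cM$ detects invertibility.
\item $\cM$ detects invertibility among theories valued in $\Vect_\C$.
\item For each $0\leq k\leq d-1$ there is $M\in\cM$ with $b_k(M)\neq0$.
\end{enumerate}
In particular $T^{d-1}$ detects invertibility.
\end{theorem}

\begin{proof}
Assume (3), and let $\cZ(M)$ be invertible for all $M\in\cM$. The family is non-empty, and its members are hypersurfaces in $\R^d$, by Lemma~\ref{lem:dominate}(2) and tubing. Given $0<k<d-1$, choose $M\in\cM$ with $b_k(M)\neq0$. One of its summands has $b_k\neq0$, so by the K\"unneth formula it is $K\times L$ for products of spheres $K$ and $L$ with $\dim K=k$. By Lemma~\ref{lem:dominate}, $M$ dominates $S^k\times S^{d-1-k}$. Proposition~\ref{pro:criterion} now gives (1), which implies (2).

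Suppose that (3) fails in degree $k$. The members of $\cM$ have torsion-free homology, so $H^k(M;\Z/2)=0$ for all of them. For $Y=K(\Z/2,k)$, every $\cZ_Y(M)$ is then one-dimensional, while $\cZ_Y(T^{d-1})$ is not. So (2) fails.
\end{proof}

\begin{corollary}\label{cor:FT}
For $1\leq m\leq d-1$, the manifold $S^m\times T^{d-1-m}$ detects invertibility if and only if $m\leq d/2$. Consequently, if $1\leq m\leq d/2$ and $n\geq d-m$, an oriented theory on $\Bord_{d;n}$ is invertible whenever its value on $S^m$ is.
\end{corollary}

\begin{proof}
The Betti numbers of $S^m\times T^{d-1-m}$ are non-zero exactly in the degrees $[0,d-1-m]\cup[m,d-1]$. This gives the first claim. For the second, note that if a closed manifold $N$ has an invertible value, then so do its evaluation and coevaluation, and hence so does $N\times S^1$. So $\cZ(S^m\times T^{d-1-m})$ is invertible, and the restriction of $\cZ$ to closed $(d-1)$-manifolds and their bordisms is invertible. In particular $\cZ(T^{d-1})$ is invertible, and when $n\geq2$ we conclude by \cite[Th.~11.1]{SP}.
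\end{proof}

\section{Two-dimensional theories}\label{sec:two}

For a general structure a handle need not be reversible. In dimension two the obstruction is exactly the failure of spherophilia.

\subsection{The base case}

\begin{proposition}\label{pro:base}
Let $\xi:X\to BO(2)$ be spherophilic, and let $\cZ:\Cob_2^\xi\to\cC$ be a theory with $\cZ(x_*T^1)$ invertible for all $x$. Then $\cZ$ is invertible.
\end{proposition}

\begin{proof}
Let $D:\emptyset\to S$ be a disk with any structure. By Section~\ref{sec:framings}, $\cZ(S)$ is invertible. Removing two smaller disks from $D$ gives, up to cylinders, a bordism $S\sqcup S\to S$ which is left inverse to $D\sqcup\id_S$. By Lemma~\ref{lem:two}, $\cZ(D)\otimes\id$ is an isomorphism, and hence so is $\cZ(D)$. This takes care of 0-handles and, by transposition, of 2-handles.

Let $H$ be a 1-handle. We may assume that its structure is $x_*\theta$ for a framing $\theta$. Using $\theta$, structures on $H$ become maps from $H$ to the frame bundle $\Fr(E)$. The field $\nu$ has winding number $-1$ around $\partial H$, since it extends to a field with a single saddle point. So the boundary condition $x_*(\theta\circ\rho_\nu)$ is a loop of degree $\pm2$ in the fiber $\Fr(E_x)\cong GL_2(\R)$. The clutching function of $TS^2$ also has degree $\pm 2$. Hence spherophilia says precisely that these loops are null-homotopic in $\Fr(E)$ (compare \cite[Lem.~8.3]{SP}). The boundary condition therefore extends over $H$, which gives a reversed patch $H'$.

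Here $P=B\times I$ is a pair of disks, so $\cZ(P)$ is an isomorphism. The bordism $P'=H'\circ H$ is an annulus with the same boundary. Up to a cylinder it is the coevaluation of a circle with invertible value, so $\cZ(P')$ is an isomorphism too. By Lemma~\ref{lem:reverse}, the value of every 1-handle attachment has a left inverse. The transpose of a 1-handle is a 1-handle, so it also has a right inverse.
\end{proof}

\subsection{Structures that are not spherophilic}

\begin{proposition}\label{pro:counter}
Suppose that $\xi:X\to BO(2)$ is not spherophilic. Then there are non-invertible theories
\[
	\cZ_1:\Cob_2^\xi\to\Vect_\C\qquad\text{and}\qquad\cZ_2:\Bord^\xi_{2;2}\to\cC,
\]
with $\cC$ a symmetric monoidal bicategory, each of which takes an invertible value on every closed 1-manifold.
\end{proposition}

\begin{proof}
Let $X_0$ be a component of $X$ over which $S^2$ has no structure. Discarding all components of manifolds that do not lie over $X_0$ is a surjective symmetric monoidal functor, so we may assume that $X=X_0$. Then $\R P^2$ has no structure either, since it is covered by $S^2$. So the only connected $\xi$-surfaces with $\chi>0$ are disks. Let $G:\emptyset\to N_G$ be a surface of genus two with one boundary circle. It is parallelizable, so it has a $\xi$-structure, and $\chi(G)=-3$.

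\emph{The theory $\cZ_1$.} This is a degenerate form of the Euler theory. For a $\xi$-circle $N$, put $f(N)=1$ if there is a disk $\emptyset\to N$, put $f(N)=-1$ if there is a disk $N\to\emptyset$, and put $f(N)=0$ otherwise. The first two cases exclude each other because there is no $\xi$-sphere. Extend $f$ additively to disjoint unions, and for $W:N\to N'$ set
\[
	w(W)=f(N')-f(N)-\chi(W).
\]
Then $w$ is additive under composition and disjoint union, and it vanishes on cylinders and disks.

We claim that $w\geq0$. It suffices to treat connected $W$. Cap off with disks all incoming circles with $f=1$ and all outgoing circles with $f=-1$. This does not change $w$, and afterwards $f(N')-f(N)\geq0$. Now either $\chi(W)\leq0$ or $W$ is a disk, and the claim follows.

We can thus define a symmetric monoidal functor by
\[
	\cZ_1(N)=\C,\qquad
	\cZ_1(W)=\begin{cases}1&\text{if }w(W)=0,\\0&\text{if }w(W)>0.\end{cases}
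\]
Since $w(G)\geq2$, we have $\cZ_1(G)=0$, and $\cZ_1$ is not invertible.

\emph{The theory $\cZ_2$.} In the homotopy bicategory of $\Bord^\xi_{2;2}$, identify two parallel 2-morphisms when they have the same Euler characteristic. Under vertical composition, horizontal composition and disjoint union, $\chi$ is additive up to a term that depends only on sources and targets. So the quotient $\cC$ is a symmetric monoidal bicategory, and the projection $\cZ_2$ is a theory.

For a closed 1-manifold $N$, both composites of the evaluation and the coevaluation have $\chi=0$, as do the corresponding identities. Hence $\cZ_2(N)$ is invertible. An inverse of $\cZ_2(G)$ would be represented by a surface $V:N_G\to\emptyset$ with $\chi(V)=3$. But $V$ has only one boundary circle, so $\chi(V)\leq1$. Thus $\cZ_2$ is not invertible.
\end{proof}

\section{The main theorem, general tangential structure}\label{sec:general}

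Now let $d\geq3$. Instead of reversing a handle, we will reverse a round handle lying inside it. A round handle is the product of a circle and a handle of one dimension less, and the circle supplies the extra direction needed for the reversal.

\subsection{Dimensional reduction by spinning}
Let $\eta$ be the tangential structure on $(d-1)$-manifolds $V$ given by a framing of $\R e\oplus TV$, where $\R e$ is a trivial line. It is defined by the tautological hyperplane bundle over the space $GL_d(\R)/GL_{d-1}(\R)\simeq S^{d-1}$. This space is connected, and for $d=3$ the structure $\eta$ is spherophilic, because $\R\oplus TS^2$ is trivial.

Identifying $e$ with the tangent vector $\partial_t$ of the circle, we define the symmetric monoidal \emph{spinning} functor
\[
	\sigma:\Cob^\eta_{d-1}\to\Cob_d^{\mathrm{fr}},\qquad (V,\theta)\longmapsto(S^1\times V,\;R(t)\circ\theta).
\]
The same formula applies to patches.

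\begin{lemma}\label{lem:spin}
Give $T^{d-2}$ the $\eta$-structure obtained by stabilizing a standard framing. Then $\sigma(T^{d-2})$ is $T^{d-1}$ with a standard framing.
\end{lemma}

\begin{proof}
A rotation loop in $GL_{d-1}(\R)$ stays non-contractible in $GL_d(\R)$. So the stabilized framing is homotopic to $t'\mapsto R(\langle a,t'\rangle)g$. Spinning gives $(t,t')\mapsto R(t+\langle a,t'\rangle)g'$ for a constant $g'$, and the vector $(1,a)$ is primitive.
\end{proof}

\subsection{Round handles}

\begin{lemma}\label{lem:round}
Suppose that $\cZ\circ x_*\circ\sigma$ is invertible, and let $h$ be a $(d-1)$-dimensional patch with $\eta$-structure. Then $\cZ$ sends every attachment of $x_*\sigma(h)$ to an isomorphism.
\end{lemma}

\begin{proof}
Let $h$ go from $b$ to $b'$, with framing $\theta$. Extend its time direction $\nu$ to a non-vanishing field near $\partial h$. Choose a function $\phi:h\to[0,1]$ which is supported where $\nu$ is defined and equals $1$ near $\partial h$. Then
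\[
	s=\phi\,\nu+(1-\phi)\,e
\]
is a nowhere vanishing section of $\R e\oplus Th$ which equals $\nu$ along $\partial h$. So $\theta\circ\rho_s$ makes $h$, read backwards, into a patch $h':b'\to b$.

After rounding corners, $b\times I$, $h'\circ h$, $b'\times I$ and $h\circ h'$ are morphisms of $\Cob_{d-1}^\eta$. By hypothesis, $\cZ$ sends their images under $x_*\sigma$ to isomorphisms. Let $W$ be an attachment of $x_*\sigma(h)$, and let $W'$ be the attachment of $x_*\sigma(h')$ to its outgoing boundary. The proof of Lemma~\ref{lem:reverse}, applied in both orders, shows that $\cZ(W')\cZ(W)$ and $\cZ(W)\cZ(W')$ are isomorphisms.
\end{proof}

\begin{lemma}\label{lem:nest}
Suppose that $\cZ\circ x_*\circ\sigma$ is invertible for every $x\in X$ and every basis of $E_x$. Then $\cZ$ sends every attachment of a handle of index $j\leq d-2$ to an isomorphism.
\end{lemma}

\begin{proof}
Put $q=d-j\geq2$, and write the bordism as $W=(N\times I)\cup(D^q\times D^j)$, with the handle attached along $D^q\times S^{j-1}$. View the handle as a subset of $\R^d$, so that $R(t)$ rotates the first two coordinates $y_1,y_2$ of $D^q$. After a homotopy, its structure is the image of the Euclidean framing under some $x_*$.

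Choose a round $(q-1)$-disk $\delta$ in the interior of $D^q$, contained in $\{y_1>0,\ y_2=0\}$. Let
\[
	U=\bigcup_tR(t)\delta\cong S^1\times\delta,
\]
and choose a round $q$-disk $U_0$ in the interior of $U$. We obtain nested bordisms out of $N$,
\[
	W_0=(N\times I)\cup(U_0\times D^j)\ \subset\ W_1=(N\times I)\cup(U\times D^j)\ \subset\ W,
\]
each with the structure inherited from $W$. Round their corners, and use collars to push the outgoing boundary of each into the interior of the next. The regions between them are then $\xi$-bordisms $A$ and $A'$ with
\[
	W_1=A\circ W_0,\qquad W=A'\circ A\circ W_0 .
\]
Since $W$ is obtained from $W_0$ by thickening its handle, $A'\circ A$ is a cylinder. In particular $\cZ(A)$ has a left inverse.

The bordism $W_1$ attaches the round handle $S^1\times h$, where $h=\delta\times D^j$ is a $(d-1)$-dimensional $j$-handle. This round handle is embedded in $\R^d$ by $(t,y)\mapsto R(t)y$. The derivative of this map is $R(t)\circ\theta$, where $\theta$ is a framing of $\R e\oplus Th$ independent of $t$: it is the inclusion on $Th$, and it sends $e$ to $y_1\,\partial/\partial y_2$. We may homotope $\theta$ to be constant along the side of $h$. By Remark~\ref{rmk:normal}, $W_1$ is then an attachment of $x_*\sigma(h)$, up to cylinders.

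By Lemma~\ref{lem:round}, $\cZ(W_1)=\cZ(A)\cZ(W_0)$ is an isomorphism. By Lemma~\ref{lem:sandwich}(1), $\cZ(W_0)$ is an isomorphism. Hence so is $\cZ(W)=\cZ(A'\circ A)\cZ(W_0)$.
\end{proof}

\subsection{The induction}

\begin{theorem}\label{thm:main}
Fix $d\geq2$, $1\leq n\leq d$, and $\xi:X\to BO(d)$. The following are equivalent.
\begin{enumerate}
\item Either $d\geq3$ or $\xi$ is spherophilic.
\item For every symmetric monoidal $(\infty,n)$-category $\cC$, a theory $\cZ:\Bord^\xi_{d;n}\to\cC$ is invertible whenever $\cZ(x_*T^{d-1})$ is invertible for all $[x]\in\pi_0X$.
\end{enumerate}
\end{theorem}

\begin{proof}
If (1) fails, then $d=2$ and $n\in\{1,2\}$, and Proposition~\ref{pro:counter} shows that (2) fails. For $n\geq2$, the implication $(1)\Rightarrow(2)$ is \cite[Th.~11.1]{SP}.

For $n=1$ we induct on $d$, for all structures satisfying (1) at once. The case $d=2$ is Proposition~\ref{pro:base}. Let $d\geq3$, and fix $x\in X$ and a basis of $E_x$. The $(d-1)$-dimensional theory $\cZ\circ x_*\circ\sigma$ has structure $\eta$, which is connected and satisfies (1). By Lemma~\ref{lem:spin} and Section~\ref{sec:framings}, its value on the standard torus $T^{d-2}$ is invertible. So this theory is invertible by induction.

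Lemma~\ref{lem:nest} now shows that $\cZ$ sends handle attachments of index $j\leq d-2$ to isomorphisms. By transposition the same holds for $j\geq2$. Since $d\geq3$, these two ranges cover every index, and $\cZ$ is invertible.
\end{proof}

\section{Which manifolds detect invertibility?}\label{sec:which}

We return to unextended oriented theories. All the test manifolds of Section~\ref{sec:oriented} were hypersurfaces in $\R^d$. If arbitrary targets are allowed, this cannot be avoided.

\begin{proposition}\label{pro:embed}
If a closed connected oriented $(d-1)$-manifold $M$ detects invertibility, then $M$ embeds in $\R^d$.
\end{proposition}

\begin{proof}
Call a component of a bordism \emph{small} if $M$ does not embed in its interior. Declare two parallel bordisms equivalent if the unions of their small components meet the same boundary components and are diffeomorphic relative to the boundary, preserving orientations. A small component of a composite is glued entirely from small components of the factors. So this relation is compatible with composition, and it is clearly compatible with disjoint union. Let $\cZ$ be the projection from $\Cob_d$ to the quotient category.

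The two composites of the evaluation and coevaluation of $M$ have no small components, and neither do $\id_\emptyset$ and $\id_{M\sqcup\overline M}$. Hence $\cZ(M)$ is invertible.

Suppose that $M$ does not embed in $\R^d$. Then $S^{d-1}\times I$ is small. A bordism $S^{d-1}\to S^{d-1}$ which factors through $\emptyset$ has no component meeting both ends, so it is not equivalent to the identity. Thus the disk $\emptyset\to S^{d-1}$ is not sent to an isomorphism, and $M$ does not detect invertibility.
\end{proof}

\begin{theorem}\label{thm:parallel}
Let $M$ be a closed connected oriented manifold of dimension $m\geq1$, and let $d\geq4m$. Then $M\times T^{d-1-m}$ detects invertibility if and only if $M$ is stably parallelizable.
\end{theorem}

\begin{proof}
If $M\times T^{d-1-m}$ detects invertibility, it is a hypersurface in $\R^d$ by Proposition~\ref{pro:embed}. It is then stably parallelizable, and so is $M$.

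Conversely, let $M$ be stably parallelizable and let $\cZ(M\times T^{d-1-m})$ be invertible. By Theorem~\ref{thm:spheres}, the $(d-m)$-dimensional theory $\cZ(M\times-)$ is invertible. Let $k+l=d-1$ with $0\leq k\leq l$. Then $l\geq2m$, so $M$ embeds in $\R^{l+1}$. Its normal bundle is stably trivial of rank greater than $m$, hence trivial. The boundary of a tubular neighborhood is therefore a connected hypersurface $M\times S^{l-m}\subset\R^{l+1}$.

For $k=0$ this is a hypersurface in $\R^d$ with invertible value. For $k>0$, the manifold $M\times S^{l-m}\times S^k$ has invertible value and dominates $S^l\times S^k$. So Proposition~\ref{pro:criterion} applies.
\end{proof}

Finally, we show that the Betti number criterion of Theorem~\ref{thm:spheres} does not extend to all hypersurfaces, even for the target $\Vect_\C$.

\begin{example}\label{ex:steenrod}
Let $d\geq12$, and let $U\subset\R^d$ be a smooth regular neighborhood of a five-dimensional complex homotopy equivalent to $\C P^2\vee\Sigma\C P^2$. By Lefschetz duality, restriction $H^i(U)\to H^i(\partial U)$ is an isomorphism for $i\leq5$. Let $M\subset\R^d$ be a connected sum of $\partial U$ with the manifolds $S^i\times S^{d-1-i}$, for $i=1$ and for $6\leq i\leq(d-1)/2$. By Poincar\'e duality, none of the Betti numbers of $M$ vanishes.

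Let $Y$ be the homotopy fiber of $\Sq^2:K(\Z/2,3)\to K(\Z/2,5)$. With mod 2 coefficients there is an exact sequence
\[
	H^2(M)\xrightarrow{\Sq^2}H^4(M)\longrightarrow[M,Y]\longrightarrow H^3(M)\xrightarrow{\Sq^2}H^5(M).
\]
In degrees $2$ through $5$ the cohomology of $M$ is that of $\C P^2\vee\Sigma\C P^2$, so both operations are isomorphisms. Hence $\cZ_Y(M)$ is one-dimensional. On the other hand $\pi_3Y\neq0$, so $\cZ_Y(S^3\times S^{d-4})$ is not one-dimensional. Thus $M$ does not detect invertibility.
\end{example}

Any classification of all test manifolds must therefore take account of Steenrod operations as well as of embeddability in $\R^d$. We leave this problem open.

\end{document}
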